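\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}

\title{The monogenic $H^\infty$-functional calculus for noncommuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a system $A=(A_1,\dots,A_n)$ of noncommuting bisectorial operators, Jefferies defined $f(A)$ for monogenic functions $f$ which decay at $0$ and $\infty$, and raised the problem of enlarging this class. We solve the problem for bounded monogenic functions. We represent $f(A)$ by functions of one complex variable and regularize those. It turns out that McIntosh's theorem fails for systems: there are bounded self-adjoint operators without a bounded monogenic $H^\infty$-functional calculus on any sector, and every angle is the critical angle of some self-adjoint system. We give a resolvent criterion which determines this angle. We also characterize the functions $f$ for which $f(A)$ is bounded whenever the real linear combinations of the $A_j$ satisfy uniform square function estimates. As a by-product, we compute the best universal bound for the Weyl calculus of a real Schwartz function.
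\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of forming functions of noncommuting operators goes back to Weyl's quantization of position and momentum. For general self-adjoint operators it leads to the Weyl calculus \cite{And}, whose expectation values are the Wigner distributions studied in \cite{SW}. The monogenic functional calculus of Jefferies, McIntosh and Picton-Warlow \cite{JMP} goes beyond self-adjoint operators by inserting a system $A=(A_1,\dots,A_n)$ into the Cauchy kernel of Clifford analysis, see the book \cite{JBook}. \medskip

For a single sectorial or bisectorial operator, McIntosh \cite{McI} constructed the $H^\infty$-functional calculus in two steps. A Cauchy integral treats functions which decay at $0$ and $\infty$, and the product rule is then used to remove the decay. His theorem states that on a Hilbert space the calculus is bounded exactly when square function estimates hold, and that it is then bounded on every sector larger than the one given by the type of the operator. \medskip

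Jefferies \cite{J03} carried out the first step for noncommuting systems. If the operators
\begin{equation*}
A_J=J_1A_1+\dots+J_nA_n,\qquad J\in\bS=\{J\in\R^n:|J|=1\},
\end{equation*}
are uniformly bisectorial, there is a Cauchy kernel $G_x(A)$ outside a sector $S_\nu\subseteq\R^{n+1}$, and
\begin{equation}\label{Eq_Jefferies}
f(A)=\int_{\partial S_\nu}G_x(A)\,d\Sigma(x)f(x)
\end{equation}
converges for decaying monogenic functions $f$. The same paper raises the problem of extending \eqref{Eq_Jefferies} to a larger class. For commuting operators with square function estimates, Jefferies reached the bounded functions by passing to several complex variables, see \cite{J04,JBook}. For noncommuting operators the problem has, to our knowledge, remained open. The usual second step is not available, since products of monogenic functions are not monogenic and $f\mapsto f(A)$ is not multiplicative. In view of McIntosh's theorem, the problem takes the following form. \medskip

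\textit{Does \eqref{Eq_Jefferies} extend boundedly to all bounded monogenic functions, if the operators $A_J$ satisfy uniform square function estimates? If not, for which systems and for which functions does it extend?} \medskip

Our approach has a parallel in the spectral theory on the $S$-spectrum. There the $F$-functional calculus \cite{CSS} treats axially monogenic functions by applying the Fueter-Sce map to the slice Cauchy kernel. For bounded commuting operators it agrees with the monogenic calculus \cite{CDP}. Colombo, Pinton and Schlosser \cite{CPS} built its $H^\infty$-version for quaternionic operators with commuting components. Their idea is to integrate derivatives of the $S$-resolvent along the boundary of a sector, and to regularize the underlying slice function, which can be multiplied, in place of the monogenic one. We work in each complex plane $\C_J$ separately, using the plane wave form of the Fueter-Sce map \cite{CLSS,DDG,Som}. This attaches to every bounded monogenic $f$ a family of holomorphic functions $g_J$ of one variable, and formally
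\begin{equation}\label{Eq_Formal}
f(A)=\int_\bS g_J(A_J)\,dJ,\qquad g_J(A_J)=e(A_J)^{-1}(eg_J)(A_J),
\end{equation}
with a regularizer $e$. The functions $g_J$ can grow logarithmically. We isolate this growth and obtain the following answers in every dimension $n\geq 2$.

\begin{enumerate}
\item[i)] The answer to the first question is negative, even for bounded self-adjoint operators. Moreover, the critical angle of a self-adjoint system can be any number in $[0,\frac{\pi}{2}]$ (Theorem~\ref{thm_Angles}).
\item[ii)] The critical angle is determined by the growth in $k$ of the averages of $(1+t^2A_J^2)^{-1}$ against spherical harmonics of even degree $k$ (Theorem~\ref{thm_Systems}).
\item[iii)] A bounded monogenic function $f$ gives a bounded operator for all these systems if and only if
\begin{equation}\label{Eq_Bracket}
[f]:=\int_\bS\sup_{0<a<b}\bigg|\int_{a<|\rho|<b}\widehat f(\rho J)|\rho|^{n-1}d\rho\bigg|\,dJ<\infty,
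\end{equation}
where $\widehat f$ is the Fourier transform of $f|_{\R^n}$ (Theorem~\ref{thm_Functions}). This holds for all odd and all axially monogenic functions.
\end{enumerate}

We do not decide what happens at the critical angle itself, and we do not treat unbounded functions. \medskip

Several further ideas are borrowed. The different roles of odd and even functions are familiar from the method of rotations \cite{CZ}, and the Fourier analysis of monogenic functions on sectors goes back to \cite{LMQ}. The criterion in ii) is modelled on the weak square function estimates of \cite{CDMY}. For one operator, a gap between the type and the $H^\infty$-angle can only occur outside Hilbert spaces, where it was found by Kalton \cite{Kal}. The matrices behind i) are a variant of the Su-Schrieffer-Heeger chain \cite{SSH}. The necessity in iii) uses the realization of polynomials by inverses of linear pencils, see for instance \cite{HMV}. \medskip

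\textit{Plan of the paper}: Section~\ref{sec_Prelim} introduces the kernels and the class of operators. In Section~\ref{sec_Calculus} we define $f(A)$ for bounded $f$ and construct the functions $g_J$. Section~\ref{sec_Systems} proves i) and ii). Section~\ref{sec_Functions} proves iii) and ends with the sharp bound for the Weyl calculus.

\section{Preliminary results on monogenic functions and systems of operators}\label{sec_Prelim}

Throughout, $n\geq 2$ and $\C_{(n)}$ is the complex Clifford algebra with units $e_je_k+e_ke_j=-2\delta_{jk}$. The complex unit $i$ commutes with them. Points of $\R^{n+1}$ are written as $x=x_0+\ux$ with $\ux=\sum_jx_je_j\in\R^n$, and $\overline x=x_0-\ux$. The surface measure on $\bS$ is $dJ$, with total mass $|\bS|$. For $J\in\bS$ we set
\begin{equation*}
x_J:=x_0+J\langle\ux,J\rangle\qquad\text{and}\qquad\chi_\pm(J):=\tfrac12(1\pm iJ).
\end{equation*}
Then $x_J=x_{-J}$ is the projection of $x$ onto $\C_J=\R+J\R$, and the $\chi_\pm(J)$ are complementary idempotents with $J\chi_\pm(J)=\mp i\chi_\pm(J)$.

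With $\mathcal D=\partial_0+\sum_je_j\partial_j$, a function is \textit{left} (resp. \textit{right}) \textit{monogenic} if $\mathcal Df=0$ (resp. $f\mathcal D=0$). The Cauchy kernel is $E(x)=\sigma_n^{-1}\overline x|x|^{-n-1}$, where $\sigma_n$ is the area of the unit sphere of $\R^{n+1}$. Let $\Omega$ be bounded with piecewise smooth boundary and outer normal $\mathbf n$, and write $d\Sigma=\mathbf n\,d\sigma$. If $f$ is left and $g$ is right monogenic near $\overline\Omega$, then for $y\in\Omega$, see \cite{BDS},
\begin{equation}\label{Eq_Cauchy}
\int_{\partial\Omega}g\,d\Sigma\,f=0,\qquad\int_{\partial\Omega}E(x-y)\,d\Sigma\,f(x)=f(y),\qquad\int_{\partial\Omega}g(x)\,d\Sigma\,E(x-y)=g(y).
\end{equation}
For $\mu\in(0,\frac\pi2)$ we use the sectors
\begin{equation*}
S_\mu:=\{x\in\R^{n+1}:|x_0|<|\ux|\tan\mu\},\qquad D_\mu:=\{z\in\C:|\operatorname{Im}z|<|\operatorname{Re}z|\tan\mu\}.
\end{equation*}
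The space $H^\infty(S_\mu)$ consists of the bounded left monogenic functions $f:S_\mu\to\C_{(n)}$. The subspace $\Psi(S_\mu)$ consists of those with $|f(x)|\leq C\min\{|x|,|x|^{-1}\}^\delta$ for some $C,\delta>0$. Our Fourier transform is $\widehat f(\xi)=\int_{\R^n}e^{-i\langle y,\xi\rangle}f(y)dy$.

With $\varsigma:=\operatorname{sgn}x_0$, the basic kernels of this paper are $P(z):=(1+z^2)^{-1}$ and
\begin{equation}\label{Eq_Phi}
\Phi_J(x,z):=\frac{(n-1)!\,\varsigma^{n-1}}{2(2\pi)^n}(x_J-Jz)^{-n}=\frac{(n-1)!\,\varsigma^{n-1}}{2(2\pi)^n}\sum_\pm\chi_\pm(J)\big(x_0\mp i\langle\ux,J\rangle\pm iz\big)^{-n}.
\end{equation}
The function $\Phi_J$ is right monogenic in $x$, because $x_J\mathcal D=1+J^2=0$.

\begin{lem}\label{lem_Kernel}
Let $0<\varphi<\nu<\frac\pi2$, $x\notin S_\nu\cup\{0\}$ and $E_x(y):=E(x-y)$ for $y\in\R^n$. Then
\begin{enumerate}
\item[i)] $\widehat{E_x}(\rho J)+\widehat{E_x}(-\rho J)=\varsigma e^{-\rho\varsigma x_J}$ and $|\widehat{E_x}(\rho J)|\leq Ce^{-\rho|x_0|}$ for $\rho>0$,
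\item[ii)] $E(x-y)=\int_\bS\Phi_J(x,\langle y,J\rangle)dJ$,
\item[iii)] $\big|\Phi_J(x,z)-\Phi_J(x,0)P(z/|x|)\big|\leq C|x|^{-n}\min\{|z|/|x|,|x|/|z|\}$ for $z\in D_\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
The Fourier transforms of the Poisson kernel and its conjugates give $\widehat{E_x}(\rho J)=\varsigma\chi_{-\varsigma}(J)e^{-\rho\varsigma x_J}$, which implies i). Since
\begin{equation}\label{Eq_Laplace}
\varsigma\int_0^\infty e^{-\rho\varsigma x_J}\rho^{n-1}d\rho=2(2\pi)^n\Phi_J(x,0),
\end{equation}
Fourier inversion in polar coordinates gives ii) for $y=0$. The general case follows by translation.

For iii), the numbers $w=\langle\ux,J\rangle\pm ix_0$ lie outside $D_\nu$ and satisfy $|w|\geq|x|\sin\nu$. Hence $|w-z|\geq c(|x|+|z|)$, and \eqref{Eq_Phi} gives
\begin{equation*}
|\Phi_J(x,z)|\leq C(|x|+|z|)^{-n},\qquad|\Phi_J(x,z)-\Phi_J(x,0)|\leq C|z||x|^{-n-1}.
\end{equation*}
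Combine this with $|P(z)|\leq C\min\{1,|z|^{-2}\}$ and $|1-P(z)|\leq C\min\{1,|z|^2\}$ on $D_\varphi$.
\end{proof}

Next we specify the operators. Let $V$ be a reflexive complex Banach space. We write $\langle u,v\rangle$ for the duality with $V^*$, or for the inner product if $V$ is a Hilbert space. Operators with Clifford coefficients are treated componentwise, with $\|\sum_SB_Se_S\|^2=\sum_S\|B_S\|^2$.

\begin{defi}\label{defi_Admissible}
Let $\omega\in[0,\frac\pi2)$. A system $A=(A_1,\dots,A_n)$ of operators with a common dense domain is \textit{of type} $\omega$, if each $\sum_jJ_jA_j$ has a closure $A_J$, and for every $\varphi\in(\omega,\frac\pi2)$
\begin{equation*}
\|(z-A_J)^{-1}\|\leq C_\varphi|z|^{-1},\qquad z\notin D_\varphi\cup\{0\},\ J\in\bS.
\end{equation*}
It is \textit{admissible}, if moreover for almost every $J$ the operator $A_J$ is injective and
\begin{equation}\label{Eq_Admissible}
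\|g(A_J)\|\leq M_\varphi\|g\|_\infty,\qquad g\in H^\infty(D_\varphi),\ \varphi\in(\omega,\tfrac\pi2),
\end{equation}
with $M_\varphi$ independent of $J$. It is \textit{self-adjoint}, if all $A_J$ are self-adjoint.
\end{defi}

Here $g(A_J)=e(A_J)^{-1}(eg)(A_J)$, with $e(z)=zP(z)$, is the calculus of one bisectorial operator. We use three facts about it, see \cite{McI} and \cite[Chapter 10]{HNVW}.
\begin{enumerate}
\item[$\circ$] An injective $A_J$ has dense range, since $V$ is reflexive.
\item[$\circ$] If \eqref{Eq_Admissible} holds and $g_k\to g$ boundedly and pointwise on $D_\varphi$, then $g_k(A_J)\to g(A_J)$ strongly (convergence lemma).
\item[$\circ$] On a Hilbert space, \eqref{Eq_Admissible} is equivalent to $\int_0^\infty\|e(tA_J)u\|^2\frac{dt}t\simeq\|u\|^2$, uniformly in $J$.
\end{enumerate}
In particular, a self-adjoint system with almost every $A_J$ injective is admissible of type $0$.

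The resolvents are strongly continuous in $J$. Indeed, they are uniformly bounded, and for $w$ in the common domain $(z-A_J)^{-1}(z-A_I)w-w=(z-A_J)^{-1}(A_J-A_I)w\to0$ as $J\to I$. Hence for $\nu>\omega$ the strong integral
\begin{equation}\label{Eq_G}
G_x(A):=\int_\bS\Phi_J(x,A_J)dJ,\qquad x\notin S_\nu\cup\{0\},
\end{equation}
exists, is right monogenic in $x$, and satisfies $\|G_x(A)\|\leq C|x|^{-n}$. This is the plane wave kernel of \cite{JMP,J03}, with the integrand averaged over $\pm J$.

\begin{rem}
For $s\in\C_J$ the $S$-resolvent of the operator $JA_J$ is $(s-JA_J)^{-1}$. So $\Phi_J(x,A_J)$ is a multiple of its derivative of order $n-1$ at $s=x_J$. These derivatives take over the role which the $F$-resolvent plays in \cite{CPS}.
\end{rem}

\section{The functional calculus for bounded monogenic functions}\label{sec_Calculus}

In this section $A$ is admissible of type $\omega$, the angles satisfy $\omega<\varphi<\nu<\mu<\frac\pi2$, and $f\in H^\infty(S_\mu)$. Constants do not depend on $f$ or $J$. We write $\Gamma:=\partial S_\nu\setminus\{0\}$ and $\Gamma^{a,b}:=\Gamma\cap\{a<|x|<b\}$, and we consider the means
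\begin{equation*}
m(r):=\frac1{\sigma_n}\int_{S_\nu\cap\{|\xi|=1\}}f(r\xi)d\sigma(\xi),\qquad|m(r)|\leq\|f\|_\infty.
\end{equation*}
Applying \eqref{Eq_Cauchy} on $S_\nu\cap\{a<|x|<b\}$ gives
\begin{equation}\label{Eq_Cancellation}
\int_{\Gamma^{a,b}}E(x)\,d\Sigma\,f(x)=m(a)-m(b).
\end{equation}

\begin{defi}\label{defi_Calculus}
For $0<a<b$ let
\begin{equation*}
f^{a,b}(A):=\int_{\Gamma^{a,b}}G_x(A)\,d\Sigma\,f(x)+m(b).
\end{equation*}
We define $f(A)u$ as the weak limit of $f^{a,b}(A)u$ for $a\to0$, $b\to\infty$, on the domain of all $u\in V$ for which it exists. We say that $A$ has a \textit{bounded $H^\infty(S_\mu)$-functional calculus}, if $f(A)$ is everywhere defined and $\|f(A)\|\leq C\|f\|_\infty$ for all $f\in H^\infty(S_\mu)$.
\end{defi}

\begin{lem}\label{lem_Welldefined}
The operator $f(A)$ does not depend on $\nu$. It equals \eqref{Eq_Jefferies} if $f\in\Psi(S_\mu)$, and it equals $f(y)$ if $V=\C$ and $A=y\in\R^n\setminus\{0\}$.
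\end{lem}

\begin{proof}
Let $\nu<\nu'<\mu$ and let $Z$ be the set of unit vectors in $S_{\nu'}\setminus S_\nu$. By \eqref{Eq_Cauchy} and homogeneity, the two versions of $f^{a,b}(A)$ differ by
\begin{equation*}
\int_ZG_\xi(A/a)\,\xi f(a\xi)d\sigma-\int_Z\big(G_\xi(A/b)-E(\xi)\big)\xi f(b\xi)d\sigma.
\end{equation*}
For almost every $J$, the resolvent $(w-A_J/r)^{-1}$ tends strongly to $0$ as $r\to0$ and to $w^{-1}$ as $r\to\infty$. So both terms tend strongly to $0$ by dominated convergence.

For $f\in\Psi(S_\mu)$ we have $m(b)\to0$, and the integral converges absolutely. For $A=y$ we have $G_x(y)=E(x-y)$, and \eqref{Eq_Cauchy} gives $f^{a,b}(y)=f(y)+O(a^n+b^{-1})$.
\end{proof}

We now pass to functions of one variable. Their growth is governed by
\begin{equation}\label{Eq_lambda}
\lambda(r,J):=\int_{\Gamma\cap\{|\xi|=1\}}\Phi_J(\xi,0)\mathbf n(\xi)f(r\xi)d\xi,
\end{equation}
where $d\xi$ is the $(n-1)$-dimensional surface measure. This function is continuous, even in $J$, and bounded by $C\|f\|_\infty$. By homogeneity,
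\begin{equation}\label{Eq_lambda_integral}
\int_{\Gamma^{a,b}}\Phi_J(x,0)\,d\Sigma\,f(x)=\int_a^b\lambda(r,J)\frac{dr}r.
\end{equation}
Lemma~\ref{lem_Kernel}~ii) and \eqref{Eq_Cancellation} show that $\int_\bS\lambda(r,J)dJ=-rm'(r)$. We set
\begin{equation*}
\lambda^\circ(r,J):=\lambda(r,J)+\frac{rm'(r)}{|\bS|},\qquad\Lambda(s,J):=\int_s^1\lambda^\circ(r,J)\frac{dr}r,\qquad\Lambda^*(J):=\sup_{s,t>0}|\Lambda(s,J)-\Lambda(t,J)|.
\end{equation*}
Thus $\lambda^\circ(r,\cdot)$ has mean zero. Finally, for $Y\in L^1(\bS)$ we write
\begin{equation*}
\cP_r[Y]:=\int_\bS Y(J)P(A_J/r)dJ.
\end{equation*}

\begin{prop}\label{prop_Slice}
There are functions $h_J^{a,b}$ and $g_J^{a,b}$, holomorphic on $D_\varphi$ and continuous in $J$, with the following properties.
\begin{enumerate}
\item[i)] For all $0<a<b$,
\begin{equation}\label{Eq_Slice}
f^{a,b}(A)=\int_\bS h_J^{a,b}(A_J)dJ+\int_a^b\cP_r[\lambda^\circ(r,\cdot)]\frac{dr}r=\int_\bS g_J^{a,b}(A_J)dJ.
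\end{equation}
\item[ii)] $|h_J^{a,b}(z)|\leq C\|f\|_\infty$ and $|g_J^{a,b}(z)|\leq C\|f\|_\infty+\min\big\{\Lambda^*(J),C\|f\|_\infty\big|\log|z|\big|\big\}$.
\item[iii)] For $a\to0$, $b\to\infty$ they converge locally uniformly on $\bS\times D_\varphi$ to limits $h_J$ and $g_J$, and
\begin{equation}\label{Eq_Growth}
\big|g_J(z)-\Lambda(|z|,J)\big|\leq C\|f\|_\infty.
\end{equation}
\end{enumerate}
In particular, $f(A)=\int_\bS g_J(A_J)dJ$ if all $A_J$ are invertible Hermitian matrices.
\end{prop}

\begin{proof}
Define
\begin{align*}
h_J^{a,b}(z)&:=\int_{\Gamma^{a,b}}\big(\Phi_J(x,z)-\Phi_J(x,0)P(z/|x|)\big)d\Sigma\,f(x)+\frac1{|\bS|}\Big(m(b)-\int_a^bm'(r)P(z/r)dr\Big),\\
g_J^{a,b}(z)&:=h_J^{a,b}(z)+\int_a^b\lambda^\circ(r,J)\big(P(z/r)-1_{\{r>1\}}\big)\frac{dr}r.
\end{align*}
The first equality in \eqref{Eq_Slice} follows from \eqref{Eq_G} and \eqref{Eq_lambda_integral}. The second holds because $\lambda^\circ(r,\cdot)$ has mean zero.

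By Lemma~\ref{lem_Kernel}~iii), the integral over $\Gamma^{a,b}$ is bounded by $C\|f\|_\infty$ and converges locally uniformly. After an integration by parts, the last bracket in $h_J^{a,b}$ equals
\begin{equation*}
m(b)\big(1-P(z/b)\big)+m(a)P(z/a)+2\int_a^bm(r)e(z/r)^2\frac{dr}r,
\end{equation*}
which has the same two properties. This proves the claims on $h_J^{a,b}$.

The function $r\mapsto P(z/r)-1_{\{r>1\}}$ is integrable with respect to $\frac{dr}r$, locally uniformly in $z$, so $g_J^{a,b}$ converges. Moreover, $\int_0^\infty|P(z/r)-1_{\{r>|z|\}}|\frac{dr}r\leq C$ on $D_\varphi$, and therefore
\begin{equation*}
\Big|g_J^{a,b}(z)-\int_{|z|}^11_{(a,b)}(r)\lambda^\circ(r,J)\frac{dr}r\Big|\leq C\|f\|_\infty.
\end{equation*}
This gives the rest of ii) and iii). For invertible Hermitian matrices, the spectra of all $A_J$ lie in one compact subset of $\R\setminus\{0\}$, so we can pass to the limit in \eqref{Eq_Slice}.
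\end{proof}

\section{Systems with a bounded $H^\infty$-functional calculus}\label{sec_Systems}

The term with $h_J^{a,b}$ in \eqref{Eq_Slice} is controlled by \eqref{Eq_Admissible}, so boundedness depends only on the operators $\cP_r$. For even $k\geq2$, let $\kappa_k(A)\in[0,\infty]$ be the best constant in
\begin{equation}\label{Eq_kappa}
\int_0^\infty\big|\langle\cP_r[Y]u,v\rangle\big|\frac{dr}r\leq\kappa_k(A)\|Y\|_2\|u\|\|v\|,
\end{equation}
where $Y$ runs through the complex spherical harmonics of degree $k$ and $\|Y\|_2$ is the norm of $L^2(\bS)$. We set
\begin{equation*}
q_A:=\inf\Big\{q\geq1:\sup_kq^{-k}\kappa_k(A)<\infty\Big\}\in[1,\infty]\qquad\text{and}\qquad q(\mu):=\sec\mu+\tan\mu.
\end{equation*}
The function $q(\mu)$ increases from $1$ to $\infty$. We identify $Y$ with its homogeneous harmonic extension, and recall that $\sup_\bS(|Y|+|\nabla Y|)\leq Ck^n\|Y\|_2$.

\begin{thm}\label{thm_Systems}
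Let $A$ be admissible of type $\omega$ and $\mu\in(\omega,\frac\pi2)$.
\begin{enumerate}
\item[i)] If $q(\mu)>q_A$, then $A$ has a bounded $H^\infty(S_\mu)$-functional calculus. If moreover $f_j\to f$ boundedly and pointwise on $S_\mu$, then $f_j(A)\to f(A)$ in the weak operator topology.
\item[ii)] If $\|f(A)\|\leq C\|f\|_\infty$ for all $f\in\Psi(S_\mu)$, then $q(\mu)\geq q_A$.
\end{enumerate}
\end{thm}

\begin{proof}
i) Choose $\nu\in(\omega,\mu)$ and $q_A<q_1<q_2<q(\nu)$. Let $\xi\in\Gamma$ with $|\xi|=1$, and put $t=\langle\underline\xi,J\rangle/|\underline\xi|\in[-1,1]$. By \eqref{Eq_Phi}, $\Phi_J(\xi,0)$ is a sum of two terms, each of which is a polynomial of degree one in $J$ times $(t\pm i\tan\nu)^{-n}$.

The ellipse with foci $\pm1$ through the poles $\pm i\tan\nu$ has semi-axes with sum $q(\nu)$. By Bernstein's approximation theorem, $(t\pm i\tan\nu)^{-n}$ is within $Cq_2^{-k}$ of a polynomial of degree at most $k-2$, uniformly on $[-1,1]$. So $\Phi_J(\xi,0)$ is within $Cq_2^{-k}$ of a polynomial in $J$ of degree less than $k$.

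Let $(Y_{k,l})_l$ be an orthonormal basis of the spherical harmonics of degree $k$. It has $O(k^{n-2})$ elements, all orthogonal to the polynomials of degree less than $k$. By \eqref{Eq_lambda}, the coefficient of $Y_{k,l}$ in $\lambda^\circ(r,\cdot)$ is therefore at most $Cq_2^{-k}\|f\|_\infty$. Only even $k\geq2$ occur, and hence
\begin{equation}\label{Eq_Domination}
\big|\langle\cP_r[\lambda^\circ(r,\cdot)]u,v\rangle\big|\leq C\|f\|_\infty\sum_{k,l}q_2^{-k}\big|\langle\cP_r[Y_{k,l}]u,v\rangle\big|.
\end{equation}
The integral of the sum with respect to $\frac{dr}r$ is at most $C\|u\|\|v\|\sum_kk^{n-2}(q_1/q_2)^k<\infty$. Together with Proposition~\ref{prop_Slice}, the convergence lemma and reflexivity, this shows that $f(A)$ is everywhere defined, with
\begin{equation*}
\langle f(A)u,v\rangle=\int_\bS\langle h_J(A_J)u,v\rangle dJ+\int_0^\infty\langle\cP_r[\lambda^\circ(r,\cdot)]u,v\rangle\frac{dr}r,
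\end{equation*}
and $\|f(A)\|\leq C\|f\|_\infty$. If $f_j\to f$ boundedly and pointwise, the corresponding functions $h_J$ and $\lambda^\circ$ converge in the same sense. The convergence lemma and \eqref{Eq_Domination} then give the last claim. \medskip

ii) Let $Y$ be a spherical harmonic of even degree $k\geq2$ with $\|Y\|_2=1$. With $\nabla$ the gradient in $\ux$, we test the calculus on
\begin{equation}\label{Eq_psi}
\psi(x):=\frac{(-1)^{k/2}(2\pi)^n}{(n+k-1)!}\,Y(\nabla)\big(E(x+1)-E(x-1)\big).
\end{equation}

In the \textit{first step} we estimate $\psi$. The kernel $E$ is a multiple of $\overline{\mathcal D}|x|^{1-n}$. Hobson's formula $Y(\nabla)F(|\ux|^2)=2^kY(\ux)F^{(k)}(|\ux|^2)$ gives
\begin{equation*}
Y(\nabla)|x\pm1|^{1-n}=2^k\big(\tfrac{n-1}2\big)_k\,Y(\ux)\,|x\pm1|^{1-n-2k},
\end{equation*}
and the Pochhammer symbol is at most $(n+k-1)!$. If $x\in S_\mu$ and $|x_0|=|x|\sin\alpha$, then $|x\pm1|^2\geq2|x|(1-\sin\alpha)$. Hence
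\begin{equation*}
\frac{2|\ux|}{|x\pm1|^2}\leq\frac{\cos\alpha}{1-\sin\alpha}=q(\alpha)\leq q(\mu).
\end{equation*}
We also have $|x\pm1|\geq c(1+|x|)$ on $S_\mu$. Applying $\overline{\mathcal D}$ and using the first inequality $k-2$ times, we obtain
\begin{equation}\label{Eq_psi_estimate}
|\psi(x)|\leq Ck^{n+1}q(\mu)^k\,|x|(1+|x|)^{-n-3},\qquad x\in S_\mu.
\end{equation}

In the \textit{second step} we compute $\psi(A)$. The function $\psi$ is monogenic on $\R^{n+1}\setminus\{\pm1\}$ and tends to zero at $0$ and $\infty$. Since $\|G_x(A)\|\leq C|x|^{-n}$, we can move the surface in \eqref{Eq_Jefferies} through the complement of $S_\nu$ onto small, negatively oriented spheres around $\pm1$. The last formula in \eqref{Eq_Cauchy}, differentiated in $y$, gives
\begin{equation*}
\psi(A)=\frac{(-1)^{k/2}(2\pi)^n}{(n+k-1)!}\Big(Y(\nabla)G_x(A)\big|_{x=1}-Y(\nabla)G_x(A)\big|_{x=-1}\Big).
\end{equation*}
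Now $Y(\nabla)$ acts on functions of $x_J$ as $Y(J)J^k\partial_0^k$, and $J^k=(-1)^{k/2}$. So \eqref{Eq_Phi} yields
\begin{equation}\label{Eq_psi_A}
\psi(A)=\int_\bS Y(J)p_k(A_J)dJ,\qquad p_k(z):=\tfrac12\big((1+iz)^{-n-k}+(1-iz)^{-n-k}\big).
\end{equation}
Fix $\varphi\in(\omega,\mu)$. On $D_\varphi$ we have $|1\pm iz|\geq\max\{1,|z|\}\cos\varphi$. Since $p_k(0)=P(0)$ and $\sec\varphi\leq q(\mu)$, it follows that
\begin{equation}\label{Eq_pk}
|p_k(z)-P(z)|\leq Ck\,q(\mu)^k\min\{|z|,|z|^{-1}\},\qquad z\in D_\varphi.
\end{equation}

In the \textit{third step} we fix $u,v$ and choose a measurable $\epsilon(r)$ with $|\epsilon(r)|=1$ and $\epsilon(r)\langle\cP_r[Y]u,v\rangle\geq0$. By \eqref{Eq_psi_estimate}, the function $f(x):=\int_a^b\epsilon(r)\psi(x/r)\frac{dr}r$ belongs to $\Psi(S_\mu)$, and $\|f\|_\infty\leq Ck^{n+1}q(\mu)^k$ uniformly in $a,b$. By \eqref{Eq_psi_A} and scaling,
\begin{equation*}
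\int_a^b\epsilon(r)\cP_r[Y]\frac{dr}r=f(A)-\int_\bS Y(J)\eta(A_J)dJ,\qquad\eta(z):=\int_a^b\epsilon(r)(p_k-P)(z/r)\frac{dr}r.
\end{equation*}
The last term is at most $Ck\,q(\mu)^k$ in norm, by \eqref{Eq_pk} and \eqref{Eq_Admissible}. Pairing with $u,v$ and letting $a\to0$, $b\to\infty$ gives $\kappa_k(A)\leq Ck^{n+1}q(\mu)^k$.
\end{proof}

The criterion is easy to verify when the operators $A_J$ are, on average, comparable to one fixed operator.

\begin{cor}\label{cor_Sufficient}
Let $A$ be an admissible self-adjoint system. Suppose that there are $\varepsilon\in(0,1)$ and a positive injective self-adjoint operator $L$ such that, for both signs,
\begin{equation}\label{Eq_Comparison}
\int_\bS\big\||A_J|^{\pm\varepsilon}u\big\|^2dJ\leq C\|L^{\pm\varepsilon}u\|^2,\qquad u\in\dom(L^{\pm\varepsilon}).
\end{equation}
Then $A$ has a bounded $H^\infty(S_\mu)$-functional calculus for every $\mu\in(0,\frac\pi2)$.
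\end{cor}

\begin{proof}
Put $\alpha(t)=|t|^\varepsilon P(t)$ and $\beta(t)=|t|^{-\varepsilon}(1-P(t))$. Both belong to $L^2((0,\infty),\frac{dt}t)$. Since $Y$ has mean zero, we may replace $P(A_J/r)$ in $\cP_r[Y]$ by
\begin{equation*}
P(A_J/r)-P(L/r)=P(A_J/r)\big(1-P(L/r)\big)-\big(1-P(A_J/r)\big)P(L/r).
\end{equation*}
Paired with $u$ and $v$, the right hand side becomes
\begin{equation*}
\big\langle|A_J|^{-\varepsilon}L^\varepsilon\beta(L/r)u,\alpha(A_J/r)v\big\rangle-\big\langle|A_J|^\varepsilon L^{-\varepsilon}\alpha(L/r)u,\beta(A_J/r)v\big\rangle.
\end{equation*}
The Cauchy-Schwarz inequality for $dJ\frac{dr}r$, \eqref{Eq_Comparison} and the spectral theorem bound the left hand side of \eqref{Eq_kappa} by $C\sup_\bS|Y|\,\|u\|\|v\|$. Hence $q_A=1$.
\end{proof}

\begin{rem}
Condition \eqref{Eq_Comparison} holds in each of the following cases.
\begin{enumerate}
\item[i)] The $A_j$ commute strongly. Take $L=(\sum_jA_j^2)^{1/2}$ and $\varepsilon<\frac12$.
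\item[ii)] $\dom(A_J)=\dom(L)$ and $\|A_Ju\|\simeq\|Lu\|$, uniformly in $J$. Use the Heinz inequality.
\item[iii)] The $A_j$ are Hermitian matrices and $\det A_J\not\equiv0$. Take $L=1$, and $\varepsilon$ so small that $|\det A_J|^{-2\varepsilon}$ is integrable.
\end{enumerate}
\end{rem}

We now show that $q_A$ can take any value. The building blocks are matrices with a very small eigenvalue, whose eigenvector rotates with $J$ at a single high frequency. Here and below, $\gamma_0,\dots,\gamma_n$ are anticommuting Hermitian unitary matrices of some size $N$, and $\gamma_J:=\sum_{j=1}^nJ_j\gamma_j$.

\begin{lem}\label{lem_Blocks}
Let $k=4l-2$ with $l\geq1$, and let $K\geq1$. There is a system $A$ of Hermitian matrices with $\|A_j\|\leq4$, for which all $A_J$ and $T=\sum_je_jA_j$ are invertible, and
\begin{equation*}
\kappa_d(A)\leq C\ \text{ for }d<k,\qquad\kappa_d(A)\leq CK\ \text{ for }d\geq k,\qquad\kappa_k(A)\geq C^{-1}k^{-n}K-C.
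\end{equation*}
The constant $C$ depends only on $n$.
\end{lem}

\begin{proof}
In the \textit{first step} we construct a pencil with a rotating kernel. Let $|\zeta|=1$ and $0<\delta<\frac14$. On vectors $v=(v_{\pm1},\dots,v_{\pm l})$ define $B(\zeta):\C^{2l}\to\C^{2l-1}$ by
\begin{equation*}
(Bv)_0=\delta(\zeta v_1-\overline\zeta v_{-1}),\qquad(Bv)_j=\overline\zeta v_j-\delta\zeta v_{j+1},\qquad(Bv)_{-j}=\zeta v_{-j}-\delta\overline\zeta v_{-j-1},
\end{equation*}
for $1\leq j<l$. The kernel of $B(\zeta)$ is spanned by the vector $v_{\pm j}=\delta^{l-j}\zeta^{\mp(2j-1)}$, so $B(\zeta)$ is onto. The Hermitian matrix
\begin{equation*}
H(\zeta):=\begin{pmatrix}0&B(\zeta)^*\\B(\zeta)&0\end{pmatrix}=\operatorname{Re}\zeta\,H_1+\operatorname{Im}\zeta\,H_2
\end{equation*}
has a one-dimensional kernel and a symmetric spectrum. The spectrum does not depend on $\zeta$, since multiplying $v_{\pm j}$ by $\zeta^{\pm(2j-1)}$ and the row $\pm j$ by $\zeta^{\pm2j}$ turns $B(\zeta)$ into $B(1)$.

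For $\delta=0$ we would have $H(\zeta)^2=1-\Pi_0$, where $\Pi_0$ is the constant projection onto the coordinates $v_l$, $v_{-l}$ and the row $0$. The perturbation has norm $\sqrt2\delta$. So $H(\zeta)$ has three small eigenvalues $0,\pm s$ with $0<s\leq\frac12$, and all others have modulus in $[\frac12,2]$.

Let $\Pi_1(\zeta)$ be the projection onto the kernel, and $\Pi_2(\zeta)$ the spectral projection of $\{0,\pm s\}$. Let $u_\pm$ be the unit vectors of the coordinates $v_{\pm l}$. As $\delta\to0$, uniformly in $\zeta$,
\begin{equation}\label{Eq_Projections}
\Pi_2(\zeta)=\Pi_0+O(\delta),\qquad\Pi_1(\zeta)=\tfrac12(u_+u_+^*+u_-u_-^*)+W(\zeta)+O(\delta),
\end{equation}
where $W(\zeta):=\frac12(\overline\zeta^ku_+u_-^*+\zeta^ku_-u_+^*)$. The determinant of $BB^*$ is a nonzero polynomial in $\delta$, and it is at most $4^{2l}s^2$. Hence $\delta\log(1/s)\to0$. We fix $\delta$ so small that the errors in \eqref{Eq_Projections} are at most $(K+\log(1/s))^{-1}$ in norm. \medskip

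In the \textit{second step} we remove the kernel. With $\eta:=se^{-K}$ and $H_j:=0$ for $j>2$, define
\begin{equation*}
A_j:=H_j\otimes\gamma_0+\eta\,1\otimes\gamma_j.
\end{equation*}
Writing $J_1+iJ_2=t\zeta$ with $t\in[0,1]$, we get $A_J^2=(t^2H(\zeta)^2+\eta^2)\otimes1$. So $A_J$ is invertible, and we omit the second tensor factor from now on. The spectrum of $|A_J|$ is $\{\eta\}$ on $\ran\Pi_1$, lies in $[ts,2s]$ on $\ran(\Pi_2-\Pi_1)$, and lies in $[\frac t2,3]$ on $\ker\Pi_2$. We compare $P(A_J/r)$ with
\begin{equation*}
R_r(\zeta):=P(1/r)+\alpha(r)\Pi_1(\zeta)+\beta(r)\Pi_2(\zeta),
\end{equation*}
where $\alpha(r):=P(\eta/r)-P(s/r)\geq0$ and $\beta(r):=P(s/r)-P(1/r)\geq0$. The function $P$ decreases on $(0,\infty)$, and $\int_0^\infty(P(a/r)-P(b/r))\frac{dr}r=\log\frac ba$. Therefore
\begin{equation*}
\int_0^\infty\|P(A_J/r)-R_r(\zeta)\|\frac{dr}r\leq\log\frac{12}{t^2},\qquad\int_0^\infty\alpha(r)\frac{dr}r=K,\qquad\int_0^\infty\beta(r)\frac{dr}r=\log\frac1s.
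\end{equation*}
The function $\log t$ belongs to $L^2(\bS)$, and terms which do not depend on $J$ vanish when integrated against a spherical harmonic $Y$ of positive degree. By \eqref{Eq_Projections} and the choice of $\delta$,
\begin{equation}\label{Eq_Model}
\int_0^\infty\Big\|\cP_r[Y]-\alpha(r)\int_\bS Y(J)W(\zeta)dJ\Big\|\frac{dr}r\leq C\|Y\|_2.
\end{equation}
A polynomial $Y$ of degree $d$ is a trigonometric polynomial of degree at most $d$ in $\arg\zeta$, so the inner integral vanishes for $d<k$. This gives both upper bounds. For $Y=(J_1+iJ_2)^k$, the inner integral is $\frac12u_+u_-^*\int_\bS t^kdJ$, and $\int_\bS t^kdJ\geq ck^{-n}$. This gives the lower bound. \medskip

In the \textit{third step} we make $T$ invertible. Its determinant is a polynomial on the real space of Hermitian systems, and it does not vanish at $(1,0,\dots,0)$. So there are systems $A'$ arbitrarily close to $A$ for which $T$ is invertible. Since all $A_J$ are invertible, the same holds for $A'_J$, and $\sup_J\int_0^\infty\|P(A_J/r)-P(A'_J/r)\|\frac{dr}r\to0$ as $A'\to A$. Hence \eqref{Eq_Model} persists for $A'$.
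\end{proof}

\begin{thm}\label{thm_Angles}
For every $\mu_0\in[0,\frac\pi2]$ there is a system $A$ of bounded self-adjoint operators on a separable Hilbert space, with all $A_J$ and $T=\sum_je_jA_j$ injective, such that:
\begin{enumerate}
\item[i)] For $\mu\in(\mu_0,\frac\pi2)$, the system has a bounded $H^\infty(S_\mu)$-functional calculus.
\item[ii)] For $\mu\in(0,\mu_0)$, no estimate $\|f(A)\|\leq C\|f\|_\infty$ holds on $\Psi(S_\mu)$, and $f(A)$ is densely defined and unbounded for some $f\in H^\infty(S_\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k=2,6,10,\dots$ let $A^{(k)}$ be the system of Lemma~\ref{lem_Blocks}, with $K=q(\mu_0)^k$ if $\mu_0<\frac\pi2$ and $K=k^k$ if $\mu_0=\frac\pi2$. Let $A$ be their orthogonal sum. By the Cauchy-Schwarz inequality, $\kappa_d(A)=\sup_k\kappa_d(A^{(k)})$. Hence $q_A=q(\mu_0)$, where $q(\frac\pi2)=\infty$. Theorem~\ref{thm_Systems} gives i) and the first claim of ii).

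Each map $f\mapsto f(A^{(k)})$ is bounded on $H^\infty(S_\mu)$, and for $\mu<\mu_0$ their norms are unbounded. By the uniform boundedness principle, $\sup_k\|f(A^{(k)})\|=\infty$ for some $f$. Since $f(A)$ acts as $f(A^{(k)})$ on each summand, ii) follows.
\end{proof}

The operator $iT$ is self-adjoint and injective. So the case $\mu_0=\frac\pi2$ shows that square function estimates for all $A_J$ and for $iT$ together do not give a bounded calculus on any sector.

\section{Functions which are bounded on all systems}\label{sec_Functions}

We now fix $f\in H^\infty(S_\mu)$ and let the system vary. First we express $\Lambda$ through the Fourier transform of $f|_{\R^n}$.

\begin{lem}\label{lem_Fourier}
The distribution $\widehat f$ is continuous away from the origin, and for all $0<a<b$ and $J\in\bS$
\begin{equation}\label{Eq_Fourier}
\bigg|\int_{a<|\rho|<b}\widehat f(\rho J)|\rho|^{n-1}d\rho-2(2\pi)^n\int_{1/b}^{1/a}\lambda^\circ(r,J)\frac{dr}r\bigg|\leq C\|f\|_\infty.
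\end{equation}
Consequently, $\|f\|_\infty+[f]\simeq\|f\|_\infty+\int_\bS\Lambda^*(J)dJ$, with $[f]$ from \eqref{Eq_Bracket}.
\end{lem}

\begin{proof}
Proposition~\ref{prop_Slice} for $A=y$ gives $|f^{a,b}(y)|\leq C\|f\|_\infty(1+|\log|y||)$. By Lemma~\ref{lem_Welldefined}, $f^{a,b}\to f$ as tempered distributions on $\R^n$. Lemma~\ref{lem_Kernel}~i) then shows that $\widehat f=\int_\Gamma\widehat{E_x}\,d\Sigma\,f(x)$ away from the origin, with locally uniform convergence. It also shows that
\begin{equation*}
\int_{a<|\rho|<b}\widehat f(\rho J)|\rho|^{n-1}d\rho=\int_\Gamma\big(K_b(x)-K_a(x)\big)d\Sigma\,f(x),\qquad K_b(x):=\varsigma\int_0^be^{-\rho\varsigma x_J}\rho^{n-1}d\rho.
\end{equation*}
On $\Gamma$ we have $|K_b|\leq Cb^n$ and $|K_b-K_\infty|\leq C|x|^{-n}e^{-cb|x|}$. Hence $\int_\Gamma|K_b-K_\infty1_{\{|x|>1/b\}}|d\sigma\leq C$, uniformly in $b$. By \eqref{Eq_Laplace} and \eqref{Eq_lambda_integral} this proves \eqref{Eq_Fourier} with $\lambda$ in place of $\lambda^\circ$. The difference is a multiple of $m(1/a)-m(1/b)$, which is bounded by $2\|f\|_\infty$.
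\end{proof}

The operators $A_J$ depend linearly on $J$. The next lemma shows that a part of their spectrum can nevertheless follow the reciprocal of any polynomial in $J$.

\begin{lem}\label{lem_Realization}
Let $p$ be a real polynomial on $\R^n$. On some finite dimensional Hilbert space there are an orthogonal projection $\Pi\neq0$, Hermitian operators $\Xi_J=\Pi\,\Xi_J\Pi$ and self-adjoint systems $A^M$, $M\geq1$, such that:
\begin{enumerate}
\item[i)] Every $A_J^M$ is invertible, and $\|A_J^M\|=O(M^2)$ and $(A_J^M)^{-1}=\Xi_J+O(M^{-1})$, uniformly in $J$.
\item[ii)] On $\ran\Pi$, half of the eigenvalues of $\Xi_J$ equal $p(J)$, and the other half equal $-p(-J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p=\sum_\alpha c_\alpha y^\alpha=\sum_dp_d$ with homogeneous parts $p_d$. Let $\mathcal E$ be the space of complex polynomials of degree at most $\deg p$, with the monomials as an orthonormal basis. Let $X_J$ be the multiplication by $\langle J,y\rangle$ on $\mathcal E$, followed by the deletion of terms of too high degree. It is nilpotent and linear in $J$. By the multinomial theorem,
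\begin{equation*}
w:=\frac12\sum_\alpha\frac{\alpha!}{|\alpha|!}c_\alpha y^\alpha\qquad\text{satisfies}\qquad\langle X_J^d1,w\rangle=\tfrac12p_d(J).
\end{equation*}
Since $\gamma_J^2=1$, the operator $B_J:=\gamma_J\otimes1-1\otimes X_J$ on $\C^N\otimes\mathcal E$ has the inverse $\sum_d\gamma_J^{d+1}\otimes X_J^d$. Define
\begin{equation*}
C_J:=\begin{pmatrix}0&B_J\\B_J^*&0\end{pmatrix}\qquad\text{and}\qquad U\xi:=\begin{pmatrix}\xi\otimes1\\\xi\otimes w\end{pmatrix},\quad\xi\in\C^N.
\end{equation*}
Then $C_J$ is Hermitian, invertible and linear in $J$. Moreover,
\begin{equation*}
U^*U=\tau:=1+\|w\|^2\qquad\text{and}\qquad U^*C_J^{-1}U=\sum_dp_d(J)\gamma_J^{d+1}.
\end{equation*}
The last matrix equals $p(J)$ where $\gamma_J=1$, and $-p(-J)$ where $\gamma_J=-1$. These two eigenspaces have the same dimension, because $\gamma_0$ exchanges them. Now put
\begin{equation*}
\Pi:=\tau^{-1}UU^*,\qquad\Xi_J:=\tau\,\Pi C_J^{-1}\Pi,\qquad R_M:=\Pi+M(1-\Pi),\qquad A_J^M:=\tau^{-1}R_MC_JR_M.
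\end{equation*}
The isometry $\tau^{-1/2}U$ carries $U^*C_J^{-1}U$ into $\Xi_J$, which proves ii). Since $R_M^{-1}=\Pi+O(M^{-1})$, we also get i).
\end{proof}

\begin{thm}\label{thm_Functions}
Let $\mu\in(0,\frac\pi2)$ and $f\in H^\infty(S_\mu)$.
\begin{enumerate}
\item[i)] If $[f]<\infty$, then for every admissible system $A$ of type $\omega<\mu$, the operator $f(A)$ is everywhere defined and given by \eqref{Eq_Formal}, and
\begin{equation*}
\|f(A)\|\leq C\big(\|f\|_\infty+[f]\big),
\end{equation*}
where $C$ depends only on $n,\omega,\mu$ and the constants in \eqref{Eq_Admissible}.
\item[ii)] Let $\mathcal N(f)$ be the supremum of $\|f(A)\|$ over all systems of Hermitian matrices with all $A_J$ invertible. Then
\begin{equation*}
[f]\leq C_{n,\mu}\big(\|f\|_\infty+\mathcal N(f)\big).
\end{equation*}
If $[f]=\infty$, then $f(A)$ is densely defined and unbounded for some admissible self-adjoint system $A$.
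\end{enumerate}
\end{thm}

\begin{proof}
i) By Proposition~\ref{prop_Slice}~ii), the functions $g_J^{a,b}$ are bounded on $D_\varphi$ by $C\|f\|_\infty+\Lambda^*(J)$. This bound is integrable over $\bS$ by Lemma~\ref{lem_Fourier}. For almost every $J$, the convergence lemma gives $g_J^{a,b}(A_J)\to g_J(A_J)$ strongly. The claim follows from \eqref{Eq_Slice}, \eqref{Eq_Admissible} and dominated convergence. \medskip

ii) In the \textit{first step} we take an even polynomial $p$ which is positive on $\bS$, and apply Lemma~\ref{lem_Realization}. Put $\delta=\frac12\min_\bS p$, and let $Q$ be the spectral projection of $(A_J^M)^{-1}$ for $(-\delta,\delta)$. The eigenvalues of $\Xi_J$ are $\pm p(J)$ on $\ran\Pi$ and $0$ on $\ker\Pi$. So the Riesz formula gives $Q=1-\Pi+O(M^{-1})$.

On $\ran Q$, the eigenvalues of $|A_J^M|$ lie between $\delta^{-1}$ and $CM^2$. By \eqref{Eq_Growth} we get $\|g_J(A_J^M)Q\|=O(\log M)$, and hence
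\begin{equation*}
\|\Pi\,g_J(A_J^M)Q\,\Pi\|=O(M^{-2}\log M).
\end{equation*}
On the other hand, $g_J(A_J^M)(1-Q)$ converges to the operator $g_J((\Xi_J|_{\ran\Pi})^{-1})$, extended by zero. Both statements are uniform in $J$. Therefore the normalized trace of $\Pi f(A^M)\Pi$ on $\ran\Pi$ converges to
\begin{equation*}
\frac12\int_\bS\Big(g_J\big(1/p(J)\big)+g_J\big(-1/p(J)\big)\Big)dJ.
\end{equation*}
This number has modulus at most $\mathcal N(f)$. By \eqref{Eq_Growth}, the function $\phi=1/p$ satisfies
\begin{equation}\label{Eq_phi}
\Big|\int_\bS\Lambda(\phi(J),J)dJ\Big|\leq\mathcal N(f)+C\|f\|_\infty.
\end{equation}

In the \textit{second step} we optimize over $\phi$. Let $\phi$ be even and measurable, with values in a finite set $Z\subseteq(0,\infty)$. By the theorems of Lusin and Weierstrass, $1/\phi$ is an almost everywhere limit of even polynomials whose values on $\bS$ lie in a fixed compact subset of $(0,\infty)$. So \eqref{Eq_phi} holds for $\phi$ as well.

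Let $\ell$ be one of the real coordinates of $\C_{(n)}$. We choose $\phi(J)$ once as the smallest maximizer and once as the smallest minimizer of $\ell\Lambda(\cdot,J)$ on $Z$. Both choices are even, because $\Lambda$ is even in $J$. Subtracting gives
\begin{equation*}
\int_\bS\max_{s,t\in Z}\big(\ell\Lambda(s,J)-\ell\Lambda(t,J)\big)dJ\leq2\mathcal N(f)+C\|f\|_\infty.
\end{equation*}
Let $Z$ increase to the positive rationals and sum over $\ell$. This bounds $\int_\bS\Lambda^*(J)dJ$, and Lemma~\ref{lem_Fourier} gives the estimate of $[f]$.

If $[f]=\infty$, choose matrix systems $A^{(j)}$ with all $A_J^{(j)}$ invertible and $\|f(A^{(j)})\|\to\infty$. Their orthogonal sum, with the finite sequences as common domain, has the required properties.
\end{proof}

\begin{cor}\label{cor_Axial}
Let $f\in H^\infty(S_\mu)$ be such that $f(y)+f(-y)$ is radial on $\R^n$. Then $\|f(A)\|\leq C\|f\|_\infty$ for every admissible system of type $\omega<\mu$. This applies to all odd functions, and to all axially monogenic functions $f(x)=\alpha(x_0,|\ux|)+\frac{\ux}{|\ux|}\beta(x_0,|\ux|)$.
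\end{cor}

\begin{proof}
The first integral in \eqref{Eq_Fourier} does not depend on $J$, and the second has mean zero over $\bS$. Averaging \eqref{Eq_Fourier} gives $[f]\leq C\|f\|_\infty$.
\end{proof}

\begin{rem}
With $\psi$ from \eqref{Eq_psi}, the function $f(x)=\int_0^\infty\psi(x/r)\frac{dr}r$ belongs to every $H^\infty(S_\mu)$. On $\R^n$ it is a nonzero multiple of $Y(y/|y|)$. Away from the origin, $\widehat f$ is then a nonzero multiple of $Y(\xi/|\xi|)|\xi|^{-n}$, so $[f]=\infty$. Thus already the monogenic extension of $y_1y_2/|y|^2$ is unbounded on some self-adjoint system.
\end{rem}

We close with an application of Lemma~\ref{lem_Realization} to the Weyl calculus $\mathcal W_A(F):=(2\pi)^{-n}\int_{\R^n}\widehat F(\xi)e^{i\langle A,\xi\rangle}d\xi$ of a self-adjoint system.

\begin{cor}\label{cor_Weyl}
Let $F$ be a real Schwartz function on $\R^n$, and let
\begin{equation*}
F_J(t):=\frac1{2(2\pi)^n}\int_\R\widehat F(\rho J)e^{i\rho t}|\rho|^{n-1}d\rho.
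\end{equation*}
Then
\begin{equation*}
\sup_A\|\mathcal W_A(F)\|=\max_\pm\int_\bS\sup_{t\in\R}\big(\pm F_J(t)\big)dJ,
\end{equation*}
where the supremum is taken over all self-adjoint systems, or only over Hermitian matrices.
\end{cor}

\begin{proof}
The function $F_J(t)$ is real and continuous, vanishes uniformly as $|t|\to\infty$, and satisfies $F_{-J}(-t)=F_J(t)$. In polar coordinates, $\mathcal W_A(F)=\int_\bS F_J(A_J)dJ$. The spectral theorem gives the inequality ``$\leq$''.

For the converse, put $\widetilde F_J(s):=F_J(1/s)$ and $\widetilde F_J(0):=0$. This function is bounded and continuous on $\bS\times\R$. For any real polynomial $p$, Lemma~\ref{lem_Realization} shows that the normalized trace of $\Pi\,\mathcal W_{A^M}(F)\Pi$ on $\ran\Pi$ converges to
\begin{equation*}
\frac12\int_\bS\Big(\widetilde F_J(p(J))+\widetilde F_J(-p(-J))\Big)dJ=\int_\bS\widetilde F_J(p(J))dJ.
\end{equation*}
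By approximation, $p$ can be replaced by any measurable function with finitely many values. Choosing maximizers of $\pm\widetilde F_J$ on increasing finite sets, as in the proof of Theorem~\ref{thm_Functions}, gives ``$\geq$''.
\end{proof}

\end{document}
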